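\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Lie}{\operatorname{Lie}}

\begin{document}

\title{A finiteness theorem for algebraically completely integrable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study rational Lagrangian fibrations on projective Poisson varieties whose Hamiltonian flows are linearized on abelian varieties. In each dimension only finitely many integral monodromy groups occur. Up to isogeny and a constant factor, the tori are products of members of finitely many families. Nothing is assumed about the base, the singular fibres, the polarization, the variation of the fibres, or irreducibility.
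\end{abstract}

\section{Introduction}

Sawon~\cite{sawon} proved that in each dimension there are finitely many deformation classes of Lagrangian fibrations of irreducible holomorphic symplectic manifolds over $\PP^n$, under four hypotheses: a section, a fixed polarization type, semi-stable degenerations, and maximal variation. Engel, Filipazzi, Greer, Mauri, and Svaldi~\cite{efgms} removed these hypotheses, and allowed the total space to be any primitive symplectic variety.

Most integrable systems do not live on compact symplectic varieties. For spinning tops, periodic Toda lattices, and Hitchin systems, the symplectic form acquires poles on a compactification of the phase space, and the Hamiltonians extend only to a rational map. The Poisson bracket does extend. We show that this alone forces a finiteness theorem.

\begin{definition}
An \emph{integrable system with $n$ degrees of freedom} consists of
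\begin{itemize}
\item a normal complex projective variety $X$ of dimension $2n$, with a Poisson bracket that is non-degenerate at the generic point,
\item a dominant rational map $\pi:X\dashrightarrow B$ whose general fibre is irreducible and Lagrangian,
\item an $n$-dimensional abelian variety $A$ over $K=\C(B)$, and a dominant rational map $u$ over $K$ from the generic fibre of $\pi$ to $A$,
\end{itemize}
such that the Hamiltonian vector field of every $h\in K$ is the pullback by $u$ of a translation invariant vector field. Its \emph{monodromy group} is the image of $\pi_1(B^\circ)$ in $\GL(\mathrm H^1(A_b,\Z))=\GL(2n,\Z)$, where $B^\circ\subset B$ is any smooth dense open set over which $A$ extends to an abelian scheme.
\end{definition}

A torsor under $A$ has a finite map to $A$, so the definition does not require a section. It covers Lagrangian fibrations by abelian varieties on projective symplectic varieties with arbitrary singularities. It also covers all algebraically completely integrable systems, in the sense of~\cite{amv}, on $\C^{2n}$, on coadjoint orbits, and on cotangent bundles, whatever the degrees of the Hamiltonians (see Subsection~\ref{phase}).

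\begin{theorem}\label{main}
For every $n$ there is a constant $c$ such that the following hold for integrable systems with $n$ degrees of freedom.
\begin{enumerate}
\item Their monodromy groups lie in finitely many conjugacy classes of subgroups of $\GL(2n,\Z)$.
\item Over an extension of $K$ of degree at most $c$, the variety $A$ is isogenous to a product $A_0\times A_1\times\cdots\times A_r$, in which $A_0$ is constant and each $A_j$ with $j\geq1$ has a polarization of degree at most $c$. The closure $Z_j$ of the image of the classifying map of $A_j$ in the Satake compactification is rationally connected, and has degree at most $c$ with respect to the Hodge class. Together the classifying maps dominate $Z_1\times\cdots\times Z_r$.
\end{enumerate}
\end{theorem}

In particular the varieties $Z_j$ form finitely many algebraic families.

As in~\cite{sawon}, the main step is a bound for the degree of the classifying map. There the bound comes from computing the Hodge line bundle on $\PP^n$. Here we know nothing about the base, and there is no log Calabi--Yau structure to which a canonical bundle formula could be applied. We work instead on the Stein factorization $Z$ of the classifying map, and we measure degrees on the images of general complete intersection curves in $X$. Along these curves the Poisson bracket gives a regular, generically surjective map from the Hodge bundle to $T_Z$.

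Suppose first that the real variation of Hodge structure is irreducible. Using bend-and-break and the symmetry of the Donagi--Markman cubic, we show that \emph{every} quotient of $T_Z$ has degree at least a fixed fraction of the Hodge degree. A count of jets then bounds $Z$. In general, each non-isotrivial real summand defines a foliation of $B$. We show that its leaves are algebraic, and that the monodromy along them acts only on that summand. This allows an induction on the dimension of $A$.

The closest earlier results are those of~\cite{sawon} and~\cite{efgms}. From the latter we take the use of Zarhin's trick to avoid fixing a polarization. Our proof does not use the boundedness theorems of birational geometry. Deligne~\cite{deligne} proved finiteness of monodromy representations over a fixed base, whereas our base is not even bounded. The local description of the period map is due to Donagi and Markman~\cite{dm}; see also Hitchin~\cite{hitchin}. For compact symplectic manifolds, real summands were studied by Voisin~\cite{voisin}, and the kernel of the period map by Bakker~\cite{bakker}. The count of jets is a quantitative form of the algebraicity arguments of Bost~\cite{bost} and Campana and P\u{a}un~\cite{cp}.

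For irreducible holomorphic symplectic manifolds with $b_2\geq5$ much more is now known. The SYZ conjecture has been proved~\cite{em,openai}, the second Betti number has been bounded~\cite{fwz}, and a classification has been announced~\cite{report}. We use none of these results. Theorem~\ref{main} says nothing about manifolds without a Lagrangian fibration, so it does not settle the finiteness question for $b_2\leq4$.

\section{Action variables}

\subsection{Hodge theory}

All variations of Hodge structure below are polarized, of weight one, and summands of integral variations. We write $\theta$ for the Higgs field, so that $\theta(v):F^1\to W_\C/F^1$ for a tangent vector $v$. We freely use semisimplicity and the theorem of the fixed part~\cite{schmid,deligne}. In particular, on a smooth quasi-projective variety the isotypic components of the local system are sub-variations, and a variation with relatively compact monodromy has $\theta=0$.

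\begin{lemma}\label{curve}
Let $W$ be a real variation with unipotent local monodromies on an open subset of a smooth projective curve, and let $E$ be the canonical extension of $F^1W$.
\begin{enumerate}
\item Every quotient bundle $Q$ of $E$ has non-negative degree. If the degree is zero, then $Q^\vee\subset E^\vee=W^{0,1}$ is a flat unitary subbundle of $W_\C$.
\item Every subbundle of $E$ killed by $\theta$ has non-positive degree.
\end{enumerate}
\end{lemma}

\begin{proof}
The Higgs bundle $(E\oplus E^\vee,\theta)$ is polystable of degree zero, and its invariant subbundles of degree zero are flat~\cite{simpson}. The subbundles in both statements are invariant.
\end{proof}

\begin{lemma}\label{unitary}
Let $W$ be an irreducible real variation on a smooth variety $B^\circ$. Let $B^\circ\to S$ be a dominant morphism with connected general fibre, and let $\Gamma$ be the monodromy group of $W$ along that fibre. If a subgroup of finite index in $\Gamma$ has a non-zero unitary subrepresentation in $W_\C$, then $\theta$ vanishes along the general fibre.
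\end{lemma}

\begin{proof}
After shrinking we may assume that the morphism is a topological fibre bundle, so $\Gamma$ is normal in the monodromy group of $W$. Let $U\subset W_\C$ be the sum of the irreducible $\Gamma$-submodules on which $\Gamma$ has relatively compact image. Then $U$ is non-zero, real, and stable under the whole monodromy group. It is a sum of $\Gamma$-isotypic components, and hence a sub-Hodge structure. Therefore $U=W_\C$, and $\Gamma$ is relatively compact.
\end{proof}

\subsection{Partial systems}

The induction needs a notion that passes to the factors of $A$. For an abelian variety $A$ over a function field $K=\C(B)$, write
$$T_K=\mathrm{Der}_\C K,\qquad F=\mathrm H^0(A,\Omega^1_A)=(\Lie A)^\vee,$$
and let $W$ be the variation with fibres $\mathrm H^1(A_b,\Q)$.

Let $X$ be a normal variety with $K\subset\C(X)$, and let $D\subset X$ be a prime divisor. Over a finite extension of the valuation ring $\cO_{X,D}$, the variety $A$ has a semi-abelian model $\cG$. We say that an element of $\Lie A$ is \emph{regular along $D$} if it lies in $\Lie\cG$. Recall that $(\Lie\cG)^\vee$ is the canonical extension of the Hodge bundle~\cite{fc}.

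\begin{definition}
A \emph{partial system of dimension $g$} consists of a normal projective variety $X$, a subfield $K=\C(B)\subset\C(X)$, a $g$-dimensional abelian variety $A$ over $K$, and $K$-linear maps
$$\varphi:T_K\to F,\qquad \rho:F\to T_K,\qquad\varphi\circ\rho=\mathrm{id},$$
such that
\begin{itemize}
\item[(i)] $\varphi$ is closed as a $W_\C$-valued one-form,
\item[(ii)] $\rho(F)$ is closed under the Lie bracket,
\item[(iii)] for every prime divisor $D\subset X$ and every $h\in K\cap\cO_{X,D}$, the element $dh\circ\rho\in\Lie A$ is regular along $D$.
\end{itemize}
\end{definition}

These conditions are unchanged if $A$ is replaced by an isogenous variety.

\begin{lemma}\label{system}
An integrable system with $n$ degrees of freedom determines a partial system of dimension $n$, with the same $X$, $K$, and $A$.
\end{lemma}

\begin{proof}
Let $\xi_h$ be the Hamiltonian vector field of $h\in K$. The formula $dh\circ\rho=du(\xi_h)$ defines an isomorphism $\rho:F\to T_K$, and we put $\varphi=\rho^{-1}$. Condition (ii) is then clear.

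Let $\sigma$ be the rational symplectic form on $X$. Up to sign, $u^*\varphi(v)$ is the restriction to the fibre of the contraction of $\sigma$ with a lift of $v$. Choose a dense open subset of $X$ on which $\sigma$ and $u$ are regular, and which is a topological fibre bundle over an open subset of $B$. For a locally constant family of one-cycles $\gamma$ in its fibres, the one-form $\int_{u(\gamma)}\varphi$ is, up to sign, the fibre integral of $\sigma$ over $\gamma$. So it is closed. Since $u$ is dominant, the cycles $u(\gamma)$ span $\mathrm H_1(A_b,\Q)$. This proves (i).

Condition (iii) is immediate if $\mathrm{ord}_D$ is trivial on $K$. Otherwise choose $t\in K$ with $\mathrm{ord}_Dt\neq0$. The vector field $\xi=\xi_h$ is regular at the generic point of $D$, because $h$ and the Poisson bracket are. It is tangent to $D$, because $\xi(t)=0$. Pass to a finite cover of $X$ on which $A$ has a semi-abelian model $\cG$ along a divisor $D_1$ above $D$. Then $\xi$ lifts to a regular vector field tangent to $D_1$.

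We can regard $u$ as a point of $A(\C(X))$. The N\'eron model has a finite group of components, so some multiple $ku$ with $k>0$ extends to a section of $\cG$. Near a general point of $D_1$ we may write $ku=\exp\nu$, with $\nu$ a holomorphic section of $\Lie\cG$. Now $\Lie\cG=\overline{\mathcal H}/F^0$, where $\overline{\mathcal H}$ is the canonical extension of the flat bundle of first homology groups. The operator $\nabla_\xi$ preserves $\overline{\mathcal H}$, since $\xi$ is tangent to $D_1$. It preserves $F^0$, since $\xi$ is tangent to the fibres of $\pi$. Hence $k\,du(\xi)=\nabla_\xi\nu$ is a holomorphic section of $\Lie\cG$.
\end{proof}

Condition (iii) is not preserved by arbitrary base change. The following case will suffice.

\begin{lemma}\label{cover}
Given a partial system, let $S\subset K$ be a subfield containing $\C$ and killed by $\rho(F)$. Let $S'/S$ be a finite extension, let $K'=KS'$, and let $X'$ be the normalization of $X$ in $\C(X)K'$. Then $(X',K',A_{K'},\varphi,\rho)$ is a partial system.
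\end{lemma}

\begin{proof}
Only (iii) needs proof. A prime divisor of $X'$ induces valuation rings $R'\subset K'$ and $R\subset K$, which are divisorial or trivial. If the valuation is trivial on $S$, then $R'$ is a localization of the \'etale $R$-algebra $R\otimes_SS'$. Thus $dR'\subset R'\,dR$, and (iii) follows.

Otherwise choose $t\in S$ of non-zero valuation. Choose $y_2,\ldots,y_m\in R$ lifting a transcendence basis of the residue field. Then $dt/t,dy_2,\ldots,dy_m$ is a basis for the logarithmic differentials of $R'$. Since $dt\circ\rho=0$ and each $dy_i\circ\rho$ is regular, (iii) follows again.
\end{proof}

Near a general point of $B$, condition (i) lets us write $\varphi=dz$, where $z$ is a holomorphic map to a fixed fibre of $W_\C$. Its components are the \emph{action variables}. The map $z$ has constant rank $g$, so it is a submersion onto a submanifold $\Lambda$, and
\begin{equation}\label{gauss}
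T_{z(b)}\Lambda=F^1W_b.
\end{equation}
The period map is therefore $z$ followed by the Gauss map of $\Lambda$. The second fundamental form of $\Lambda$ is symmetric, so
\begin{equation}\label{symmetry}
\theta(v)a=\theta(\rho(a))\varphi(v)\qquad\text{for }v\in T_K,\ a\in F.
\end{equation}

\subsection{Test curves}

Let $C_0$ be a very general complete intersection curve in a fixed projective embedding of $X$. Take its inverse image in the finite cover of $X$ on which the $3$-torsion of $A$ becomes rational, and let $C$ be the normalization. We call $C$ a \emph{test curve}. It is connected, and $A$ has semi-abelian reduction over it. Let $E$ be the Hodge bundle on $C$, and put
$$\lambda=\deg E.$$
By the Lefschetz theorem, the monodromy of $W$ along $C$ has finite index in its full monodromy group.

Let $\psi:B\dashrightarrow Z$ be a dominant rational map to a smooth projective variety. It induces a morphism $\psi_C:C\to Z$, and the class $\alpha=\psi_{C*}[C]$ is movable. We use the same letter $\alpha$ for every such $Z$. The curve $C_0$ avoids any given subset of codimension two in $X$. So condition (iii), applied to local coordinates on $Z$, shows that $d\psi\circ\rho$ extends to a morphism of vector bundles
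\begin{equation}\label{anchor}
E\longrightarrow\psi_C^*T_Z.
\end{equation}

Slopes of torsion-free sheaves on $Z$ are taken with respect to $\alpha$. We recall that $\mu_{\max}$ is additive under tensor products~\cite{gkp}. We also use the theorem of Campana and P\u{a}un~\cite[Theorem~1.1]{cp}: a foliation with $\mu_{\min}>0$ has algebraic leaves, and the closure of a general leaf is rationally connected.

\section{Bounding the degree}\label{irreducible}

Throughout this section we fix a partial system of dimension $g$ for which $W_\R$ is an irreducible variation and $\theta\neq0$. Lemmas~\ref{curve} and~\ref{unitary} show that $\lambda>0$. ``Bounded'' means bounded in terms of $g$.

\subsection{Classifying maps}

By Zarhin's trick~\cite{zarhin}, $(A\times\hat A)^4$ has a principal polarization over $K$. We choose one. Let $\cA$ be the fine moduli space of principally polarized abelian varieties of dimension $8g$ with full level $3$ structure, and let $\mathbb E$ be its Hodge bundle. Put
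$$G=\Sp(16g,\Z/3),\qquad N=|G|,\qquad M=\cA/G.$$
Fix a very ample divisor $L$ on the Satake compactification $\overline M$ which is equal to $w$ times the Hodge class. The integer $w$ depends only on $g$.

A level structure is defined over a Galois extension $\tilde K=\C(\tilde B)$ of $K$, with group $H\subset G$. It gives an $H$-equivariant map $\tilde B\dashrightarrow\cA$. The pullback of $\mathbb E$ has $F\otimes\tilde K$ as a direct summand. So a quotient $q$ of the $K$-vector space $F$ lifts this map to a Grassmann bundle of quotients of $\mathbb E$. Let $\tilde K_q$ be the algebraic closure in $\tilde K$ of the function field of the image of the lift. Let $Z_q$ be a smooth projective model of the invariant field $\tilde K_q^H\subset K$.

For $q=0$ we write $Z$ instead of $Z_q$. We choose this model so that there is a morphism $\mu:Z\to\overline M$, and we write $L$ also for $\mu^*L$. The morphism $\mu$ is generically finite onto its image. By~(\ref{gauss}), the map $B\dashrightarrow Z$ locally factors through $z$. Hence $d=\dim Z$ is at most $g$, and $\rho$ induces a surjection from $F$ onto the pullback of $T_Z$. This surjection is the differential of the local map $\Lambda\to Z$.

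\subsection{The slope inequality}

\begin{proposition}\label{slope}
Every non-zero torsion-free quotient $\cQ$ of $T_Z$ satisfies
$$c_1(\cQ)\cdot\alpha\geq\frac{\lambda}{2gN}.$$
In particular $\mu_{\min}(T_Z)\geq\lambda/(2g^2N)$, and $Z$ is rationally connected.
\end{proposition}

\begin{proof}
Composing $F\to T_Z$ with $T_Z\to\cQ$ gives a quotient $q$ of $F$. Let $E_q$ be the corresponding quotient bundle of $E$. By~(\ref{anchor}) there is a non-zero map $\det E_q\to\psi_C^*\det\cQ$. So it is enough to bound $\deg E_q$ from below. The quotient $q$ may vary along the fibres of the classifying map, and for this reason we work on $Z_q$.

\medskip
\emph{Step 1: a nef divisor on $Z_q$.} Take a smooth projective $H$-equivariant model $\tilde Z_q$ of $\tilde K_q$, on which the map to $\cA$ is defined outside a normal crossing divisor. The local monodromies are unipotent, so the canonical extension of $\mathbb E$ is nef and commutes with pullback. After equivariant blow-ups, the tautological quotient extends to a quotient bundle. Its determinant is a nef $H$-linearized line bundle, whose $N$th power descends to $\tilde Z_q/H$. Take $Z_q$ to be a resolution of $\tilde Z_q/H$. We obtain a nef $\Q$-divisor $Q$ on $Z_q$ such that
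$$NQ\text{ is Cartier},\qquad Q\cdot\alpha=\deg E_q.$$

\emph{Step 2: $Q$ is positive on every curve through a very general point.} Suppose not. Then the nef reduction~\cite{nef} of $Q$ is an almost holomorphic map $Z_q\dashrightarrow Y$ with positive-dimensional fibres, and $Q$ is numerically trivial on its general fibre. Let $B_y$ be a component of a general fibre of $B\dashrightarrow Y$.

Along a general complete intersection curve in $B_y$, after a base change making the monodromy unipotent, the quotient $q$ of the Hodge bundle has degree zero. By Lemma~\ref{curve} its dual is flat and unitary along that curve. The Lefschetz theorem and Lemma~\ref{unitary}, applied to the Stein factorization of $B\dashrightarrow Y$, show that $\theta$ vanishes along $B_y$. Thus the Hodge structure and the quotient $q$ are both locally constant along $B_y$. By the definition of $Z_q$, the image of $B_y$ in $Z_q$ is a point. This is a contradiction.

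\medskip
\emph{Step 3: $-K_{Z_q}\cdot\alpha\geq\lambda$.} The quotient $q$ is defined by the differential of $\Lambda\to Z$. So $B\dashrightarrow Z_q$ also factors locally through $z$. It follows that $\dim Z_q\leq g$, and that the map~(\ref{anchor}) for $Z_q$ is generically surjective. Let $E'$ be its kernel.

If $\rho(a)$ maps to zero in $T_{Z_q}$, then $\theta(\rho(a))=0$. By~(\ref{symmetry}) we get $\theta(v)a=0$ for every $v$. So $E'$ is killed by $\theta$, and Lemma~\ref{curve} gives $\deg E'\leq0$. Therefore
$$-K_{Z_q}\cdot\alpha\geq\deg(E/E')\geq\lambda.$$

\emph{Step 4: bend-and-break.} The image of $C$ contains a very general point of $Z_q$. By the theorem of Miyaoka and Mori~\cite{mm}, in the form for nef divisors~\cite[Theorem~II.5.8]{kollar}, there is a rational curve $R$ through this point with
$$Q\cdot R\leq2\dim Z_q\,\frac{Q\cdot\alpha}{-K_{Z_q}\cdot\alpha}\leq\frac{2g\deg E_q}{\lambda}.$$
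Steps 1 and 2 give $Q\cdot R\geq1/N$, which proves the inequality. Rational connectedness follows from the theorem of Campana and P\u{a}un, applied to $T_Z$ itself.
\end{proof}

\subsection{Counting jets}

\begin{lemma}\label{jets}
Let $Z$ be a smooth projective variety of dimension $d$ with a movable class $\alpha$ such that $\mu_{\min}(T_Z)\geq s>0$. Let $P$ be a divisor with $P\cdot\alpha\leq xs$, where $x>0$. Then
$$h^0(Z,P)\leq2\binom{\lfloor2x\rfloor+d}{d}\qquad\text{and}\qquad\mathrm{vol}(P)\leq2(2x)^d.$$
\end{lemma}

\begin{proof}
Let $\cS_j\subset\mathrm H^0(Z,P)\otimes\cO_Z$ be the kernel of evaluation on jets of order less than $j$. It is zero for large $j$. The quotient $\cS_j/\cS_{j+1}$ embeds in $\mathrm{Sym}^j\Omega^1_Z\otimes\cO(P)$; let $r_j$ be its rank. Since $\cS_0$ is trivial,
$$0=\sum_jc_1(\cS_j/\cS_{j+1})\cdot\alpha\leq\sum_jr_j(x-j)s.$$
So the terms with $j\leq2x$ account for at least half of $\sum r_j=h^0(Z,P)$. As $r_j\leq\binom{j+d-1}{d-1}$, this gives the first bound. Applying it to the multiples of $P$ gives the second.
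\end{proof}

\begin{proposition}\label{bounded}
The number $L^d$ is bounded. Moreover $Z$ is birational over $\overline M$ to a subvariety of bounded degree in $\PP^b\times\overline M$, with $b$ bounded.
\end{proposition}

\begin{proof}
Put $P=K_Z+(2d+2)L$ and $s=\lambda/(2g^2N)$. We have $L\cdot\alpha=8w\lambda$, and $K_Z\cdot\alpha<0$ by Proposition~\ref{slope}. Therefore
$$P\cdot\alpha\leq32(g+1)g^2wN\,s.$$
The unknown number $\lambda$ has cancelled, and Lemma~\ref{jets} bounds both $h^0(Z,P)$ and $\mathrm{vol}(P)$.

The linear system $|K_Z+(2d+1)L|$ is birational. Indeed, take distinct points $x,y$ at which $\mu$ is an immersion. Let $\mathfrak a_x$ and $\mathfrak a_y$ be the base ideals of the members of $|L|$ through $x$ and through $y$. Both points are isolated zeros of the multiplier ideal of $\mathfrak a_x^d\mathfrak a_y^d$, so Nadel vanishing separates them.

This linear system and $\mu$ together map $Z$ birationally to a subvariety of $\PP^b\times\overline M$, where $b<h^0(Z,P)$. Its degree with respect to $\cO(1)\boxtimes L$ is at most $\mathrm{vol}(P)$, and is at least $L^d$.
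\end{proof}

\section{Finiteness}

Write $\Pi$ for the monodromy group of a partial system. We prove the following statement by induction. Its second part is included to make the induction work.

\begin{proposition}\label{induction}
For partial systems of dimension $g$ the following hold.
\begin{itemize}
\item[(a)] The groups $\Pi$ lie in finitely many conjugacy classes in $\GL(2g,\Z)$.
\item[(b)] Suppose that $A$ is isogenous to the base change of an abelian variety over a subfield $K^\flat$, with $\C\subset K^\flat\subset K$ and $K/K^\flat$ finite. Then $\Pi$ has bounded index in the monodromy group $\Pi^\flat$ of that variety.
\item[(c)] The second conclusion of Theorem~\ref{main} holds, with $c$ depending only on $g$.
\end{itemize}
\end{proposition}

In (a) it is enough to prove finiteness up to conjugacy in $\GL(2g,\Q)$. Indeed, $\Pi$ spans an order in a semisimple $\Q$-algebra. By the Jordan--Zassenhaus theorem, such an order has finitely many isomorphism classes of lattices of given rank.

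\subsection{The irreducible case}

\begin{lemma}\label{base}
Proposition~\ref{induction} holds for the systems with $W_\R$ irreducible and $\theta\neq0$.
\end{lemma}

\begin{proof}
We keep the notation of Section~\ref{irreducible}. Identify $\Pi$ with its image in $\Sp(16g,\Z)$. Over $\Q$ this representation is $W^{\oplus8}$, so it determines $W$.

Let $Y$ be the irreducible component of $(Z\times_{\overline M}\cA)_{\mathrm{red}}$ dominated by $\tilde B$. It is stable under $H$. Choose a smooth dense $H$-stable open subset $Y^\circ\subset Y$ on which the stabilizers are constant. Let $\Pi^+\subset\Sp(16g,\Z)$ be the image of the orbifold fundamental group of $[Y^\circ/H]$ in that of $[\cA/G]$. The algebraic closure of $\C(Z)$ in $\tilde K$ has degree at most $N$ over $\C(Z)$. So a general fibre of $\tilde B\dashrightarrow Y$ has at most $N$ components, and $\Pi$ is a subgroup of $\Pi^+$ of index at most $N$.

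By Proposition~\ref{bounded}, the varieties $Z\to\overline M$ are birational to fibres of a family of finite type. There are finitely many subgroups $H\subset G$, and $\cA\to M$ is a fixed finite morphism. So the same is true of the varieties $Y^\circ\to\cA$ with their $H$-actions. The group $\Pi^+$ is unchanged by shrinking $Y^\circ$. After stratifying the parameter space, the family of the $Y^\circ$ is equivariantly topologically locally trivial, and the conjugacy class of $\Pi^+$ is locally constant. Thus there are finitely many classes of groups $\Pi^+$. Each is finitely generated, and so has finitely many subgroups of index at most $N$. This proves (a).

For (b), replace $A$ by the isogenous variety, and choose the principal polarization over $K^\flat$. The same constructions over $K^\flat$ give a variety $Y^\flat$, dominated by $Y$. The degree of $Y\dashrightarrow Y^\flat$ is at most the degree of $Y$ over its image in $\overline M$, and so at most $N\cdot L^d$. It follows that $[\Pi^\flat:\Pi]\leq N^3\cdot L^d$, which is bounded.

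For (c) we take $r=1$ and $A_1=A$. A flat endomorphism of $W_\C$ of type $(1,-1)$ has as its image a flat subbundle of $F^1$. Such a subbundle is unitary, so it vanishes by Lemma~\ref{unitary}. Hence all flat endomorphisms of $W_\R$ preserve the Hodge structure. They form a real division algebra with a positive involution, whose self-adjoint elements are the scalars. So $\Pi$ preserves a unique alternating form up to scale. By (a), the primitive polarization of $A$ therefore has bounded degree. The classifying map of $A$ factors through a generically finite map on $Z$. The remaining assertions now follow from Propositions~\ref{slope} and~\ref{bounded}.
\end{proof}

\subsection{Splitting the monodromy}

Now consider an arbitrary partial system. Choose an orthogonal decomposition of real variations
$$W_\R=W_0\oplus W_1\oplus\cdots\oplus W_r,$$
where $\theta=0$ on $W_0$, and each $W_i$ with $i\geq1$ is irreducible with $\theta\neq0$. The Gauss--Manin connection has regular singularities, so this induces a decomposition $F=\bigoplus F_i$ over $K$. Write $\varphi=\sum\varphi_i$ and $\rho_i=\rho|_{F_i}$.

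\begin{proposition}\label{split}
Each $W_i$ is defined over $\Q$, and $W_0$ has finite monodromy. For $i\geq1$, let $A_i$ be the isogeny factor of $A$ corresponding to $W_i$. Then:
\begin{enumerate}
\item $(X,K,A_i,\varphi_i,\rho_i)$ is a partial system.
\item There is a subgroup $\Gamma_i\subset\Pi$ that acts trivially on $W_j$ for all $j\neq i$, and a finite extension $K_i/K$ over which $A_i$ belongs to a partial system with monodromy group $\Gamma_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Each $\varphi_i$ is closed, so locally $\varphi_i=dz_i$, where $z_i$ is a submersion onto a manifold $\Lambda_i$ with tangent spaces $F^1W_i$. Let $T$ be the local leaf space of $\rho(F)$. The maps $z_i$ and the projection to $T$ identify a neighbourhood of a general point of $B$ with
\begin{equation}\label{product}
\Lambda_0\times\Lambda_1\times\cdots\times\Lambda_r\times T.
\end{equation}
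The distribution $\cF_i=\rho(F_i)$ is tangent to the factor $\Lambda_i$, so it is a foliation. The Hodge structure on $W_i$ depends only on that factor.

Fix $i\geq1$. We first show that $\cF_i$ has algebraic leaves. Choose a smooth projective model $B$ such that every prime divisor of $X$ dominates either $B$ or a divisor of $B$. This is possible because, on a given model, only finitely many divisors fail to do so, and their valuations restrict to divisorial valuations of $K$. The image of a test curve then avoids any given subset of codimension two in $B$.

Regard $\cF_i$ as a saturated subsheaf of $T_B$. By~(\ref{anchor}), the summand $E_i$ of $E$ maps to the pullback of $\cF_i$, and this map is generically an isomorphism. Every non-zero quotient bundle of $E_i$ has positive degree, by Lemma~\ref{curve} and by Lemma~\ref{unitary} with $S$ a point. So $\mu_{\min}(\cF_i)>0$. By the theorem of Campana and P\u{a}un, $\cF_i$ is tangent to the fibres of a rational fibration. After shrinking, this is a topological fibre bundle $B^\circ\to S_i$ with connected fibres.

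Let $\Gamma_i$ be the monodromy group of $W$ along a fibre. It is normal in $\Pi$. For $j\neq i$, the bundle $F^1W_j$ is flat along the fibres. If $h\in\C(S_i)$, then $h$ is independent of the factor $\Lambda_i$ in~(\ref{product}), and so is its derivative along $\Lambda_j$. Thus $dh\circ\rho_j$ is a section of $(F^1W_j)^\vee$ that is flat along the fibres. These sections span, so $\Gamma_i$ acts trivially on $F^1W_j$. By conjugation it acts trivially on $W_j$.

The invariants $W_i^{\Gamma_i}$ form a sub-variation of $W_i$, by normality and the theorem of the fixed part. They are not all of $W_i$, since the Hodge structure on $W_i$ varies along the fibres. So they vanish. It follows that $W_i$ is the orthogonal complement of $W_\R^{\Gamma_i}$, and is defined over $\Q$. This holds for all $i\geq1$, so $W_0$ is also defined over $\Q$. Its monodromy preserves a lattice and the Hodge metric, and is therefore finite. The first statement is now clear.

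Let $\Pi_i$ be the monodromy group of $W_i$. By~(\ref{product}), a general fibre of $B^\circ\to S_i$ dominates the variety $Z$ attached to $A_i$ in Section~\ref{irreducible}. Each component of its inverse image in $\tilde B$ then dominates the variety $Y$ in the proof of Lemma~\ref{base}. For a dominant morphism of smooth varieties, the image of the fundamental group has finite index. So $\Gamma_i$ has finite index in $\Pi_i$.

The homomorphism $\pi_1(B^\circ)\to\Pi_i/\Gamma_i$ factors through $\pi_1(S_i)$. Hence the corresponding finite extension $K_i/K$ comes from an extension of $\C(S_i)$. Over $K_i$ the monodromy group of $A_i$ is $\Gamma_i$, and Lemma~\ref{cover} shows that we still have a partial system.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Proposition~\ref{induction}]
If $\theta=0$, then $\Pi$ and $\Pi^\flat$ are finite. Finite subgroups of $\GL(2g,\Z)$ have bounded order and form finitely many conjugacy classes, and $A$ becomes constant over the extension with group $\Pi$. If $W_\R$ is irreducible and $\theta\neq0$, we use Lemma~\ref{base}.

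In the remaining case each $A_i$ with $i\geq1$ has dimension less than $g$. So the inductive hypothesis applies to the partial systems of Proposition~\ref{split}, both over $K$ and over $K_i$. Let $\Pi_i$ be the monodromy group of $W_i$ over $K$. Then
$$\Gamma_1\times\cdots\times\Gamma_r\ \subset\ \Pi\ \subset\ \Pi_0\times\Pi_1\times\cdots\times\Pi_r.$$
The group $\Pi_0$ is finite. By (a) for the systems over $K$, the group on the right lies in one of finitely many rational conjugacy classes. By (b) for the systems over $K_i$, the indices $[\Pi_i:\Gamma_i]$ are bounded. Thus $\Pi$ has bounded index in one of finitely many finitely generated groups. This proves (a).

For (b), consider the level $3$ congruence subgroup of $\Pi^\flat$. It is neat, so its Zariski closure is connected. That closure is therefore the identity component of the Zariski closure of $\Pi$, and it preserves every $W_i$. Hence the subgroup $\Pi'\subset\Pi^\flat$ preserving all the $W_i$ has bounded index. It contains $\Pi$, so it defines a field $K^\flat\subset K'\subset K$ over which each $A_i$ is defined up to isogeny.

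By (b) for the system over $K_i$, the image of $\Pi'$ in $\GL(W_i)$ contains $\Gamma_i$ with bounded index. Its image in $\GL(W_0)$ is finite, and so has bounded order. Hence $\Gamma_1\times\cdots\times\Gamma_r$ has bounded index in $\Pi'$, and so does $\Pi$.

For (c), apply the inductive hypothesis to each $A_i$ over $K$. Take the compositum of the resulting extensions and of the extension that trivializes $W_0$. Factors coming from different $A_i$ vary independently, by~(\ref{product}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Combine Lemma~\ref{system} with parts (a) and (c) of Proposition~\ref{induction}.
\end{proof}

\section{The hypotheses}

\subsection{The phase space}\label{phase}

The fibration and the map $u$ are only required to be rational. So Theorem~\ref{main} applies whenever the phase space is birational, as a Poisson variety, to a projective one.

\begin{example}
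Suppose that an affine Poisson variety has coordinates $x_1,\ldots,x_k$ whose brackets $\{x_i,x_j\}$ are polynomials of degree at most two. Homogenizing with a central variable extends the bracket to the projective closure. The bracket also restricts to the closure of any algebraic symplectic leaf, and lifts to its normalization~\cite{kaledin}. This covers $\C^{2n}$, coadjoint orbits of algebraic groups, and the algebraic leaves of quadratic brackets.
\end{example}

\begin{example}
If $V$ is a smooth projective variety, then the bracket on $T^*V$ extends to the fibrewise projective completion. This covers the cotangent bundle of any smooth variety, and in particular Hitchin systems.
\end{example}

Some condition on the phase space is necessary.

\begin{example}
Let $k\geq3$, and take the universal elliptic curve over the modular curve of level $k$. The product of a rational one-form on the base and a rational section of the Hodge bundle is a symplectic form over a dense open subset of the base. Its Hamiltonian flows are linear. The monodromy group is the congruence subgroup $\Gamma(k)$, so infinitely many groups occur.
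\end{example}

\subsection{What is not bounded}

The constant factor $A_0$ in Theorem~\ref{main} can be any abelian variety. To see this, take a product $A_0\times A_0'$ of two $n$-dimensional abelian varieties, with a symplectic form for which both factors are Lagrangian, and project to $A_0'$. The same example shows that the base $B$ need not be birationally bounded.

The fibration $\pi$ is not bounded either, even when $n=1$ and the variation is maximal. A Halphen surface of index $k$ is Poisson, and its genus one fibration has a fibre of multiplicity $k$, where $k$ is arbitrary. This is why the theorem concerns the abelian variety $A$ and its monodromy, and not the deformation class of $\pi$ as in~\cite{sawon} and~\cite{efgms}.

\begin{thebibliography}{99}

\bibitem{amv} M. Adler, P. van Moerbeke, and P. Vanhaecke, \emph{Algebraic integrability, Painlev\'e geometry and Lie algebras}, Springer, 2004.

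\bibitem{bakker} B. Bakker, \emph{A short proof of a conjecture of Matsushita}, arXiv:2209.00604.

\bibitem{nef} T. Bauer, F. Campana, T. Eckl, S. Kebekus, T. Peternell, S. Rams, T. Szemberg, and L. Wotzlaw, \emph{A reduction map for nef line bundles}, in Complex geometry (G\"ottingen, 2000), Springer, 2002, 27--36.

\bibitem{bost} J.-B. Bost, \emph{Algebraic leaves of algebraic foliations over number fields}, Publ. Math. IH\'ES \textbf{93} (2001), 161--221.

\bibitem{cp} F. Campana and M. P\u{a}un, \emph{Foliations with positive slopes and birational stability of orbifold cotangent bundles}, Publ. Math. IH\'ES \textbf{129} (2019), 1--49.

\bibitem{deligne} P. Deligne, \emph{Un th\'eor\`eme de finitude pour la monodromie}, in Discrete groups in geometry and analysis, Progr. Math. \textbf{67}, Birkh\"auser, 1987, 1--19.

\bibitem{dm} R. Donagi and E. Markman, \emph{Spectral covers, algebraically completely integrable, Hamiltonian systems, and moduli of bundles}, in Lecture Notes in Math. \textbf{1620}, Springer, 1996, 1--119.

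\bibitem{efgms} P. Engel, S. Filipazzi, F. Greer, M. Mauri, and R. Svaldi, \emph{Boundedness of some fibered K-trivial varieties}, arXiv:2507.00973.

\bibitem{em} P. Engel and M. Mauri, \emph{Hyperk\"ahler SYZ conjecture}, arXiv:2610.12277.

\bibitem{fc} G. Faltings and C.-L. Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

\bibitem{fwz} J. Fu, S. Wang, and Z. Zheng, \emph{The second Betti number of hyperk\"ahler manifolds in high dimensions}, arXiv:2612.20935.

\bibitem{gkp} D. Greb, S. Kebekus, and T. Peternell, \emph{Movable curves and semistable sheaves}, Int. Math. Res. Not. (2016), 536--570.

\bibitem{hitchin} N. Hitchin, \emph{The moduli space of complex Lagrangian submanifolds}, Asian J. Math. \textbf{3} (1999), 77--91.

\bibitem{kaledin} D. Kaledin, \emph{Normalization of a Poisson algebra is Poisson}, Proc. Steklov Inst. Math. \textbf{264} (2009), 70--73.

\bibitem{kollar} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

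\bibitem{mm} Y. Miyaoka and S. Mori, \emph{A numerical criterion for uniruledness}, Ann. of Math. \textbf{124} (1986), 65--69.

\bibitem{openai} OpenAI, \emph{The strong hyperk\"ahler SYZ conjecture}, preprint, 2026.

\bibitem{report} \emph{Report on the first Jane Street Math+AI Workshop}, arXiv:2612.50916.

\bibitem{sawon} J. Sawon, \emph{A finiteness theorem for Lagrangian fibrations}, J. Algebraic Geom. \textbf{25} (2016), 431--459.

\bibitem{schmid} W. Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. \textbf{22} (1973), 211--319.

\bibitem{simpson} C. Simpson, \emph{Harmonic bundles on noncompact curves}, J. Amer. Math. Soc. \textbf{3} (1990), 713--770.

\bibitem{voisin} C. Voisin, \emph{Torsion points of sections of Lagrangian torus fibrations and the Chow ring of hyper-K\"ahler manifolds}, in Geometry of moduli, Abel Symp. \textbf{14}, Springer, 2018, 295--326.

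\bibitem{zarhin} Yu. Zarhin, \emph{A finiteness theorem for unpolarized Abelian varieties over number fields with prescribed places of bad reduction}, Invent. Math. \textbf{79} (1985), 309--321.

\end{thebibliography}

\end{document}
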